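\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\title[Spline systems as averages of Haar systems]{Orthogonal spline systems as averages of Haar systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{orthonormal spline system, unconditional basis, martingale transform, weak type, UMD space}
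\subjclass[2020]{42C10, 41A15, 46B09, 60G42}
\begin{abstract}
For every order and every knot sequence, we represent the multipliers of the orthonormal spline system as averages of martingale transforms. It follows, with no regularity assumption on the knots, that these multipliers are of weak type $(1,1)$ and obey the sharp $A_p$ bounds, and that the unconditional constant in $L^p(X)$ is comparable to the UMD constant of the Banach space $X$.
\end{abstract}
\maketitle

\section{Introduction}
This article studies orthonormal spline expansions on $[0,1]$ with no restriction on the order or on the geometry of the knots. Fix a positive integer $k$. A sequence $(t_n)_{n\geq 2}$ in $(0,1)$ is \emph{admissible} if it is dense and takes no value more than $k$ times. For $n\geq1$, let $\cT_n$ consist of the knots $t_2,\dots,t_n$ together with $k$ copies each of $0$ and $1$, and let $\cS_n$ be the space of splines of order $k$ with knots $\cT_n$. The \emph{orthonormal spline system} $(f_n)_{n\geq -k+2}$ begins with the orthonormal polynomials of degrees $0,\dots,k-1$. For $n\geq 2$, the function $f_n$ is an $L^2$-normalized element of $\cS_n$ orthogonal to $\cS_{n-1}$.

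Let $X\neq\{0\}$ be a Banach space and let $\beta_{p,X}\in[1,\infty]$ be its UMD constant. For $f\in L^1(X)=L^1([0,1];X)$ and a sequence $\varepsilon=(\varepsilon_n)$ in $[-1,1]$, put
\[
T_N^\varepsilon f:=\sum_{n=-k+2}^N\varepsilon_n\langle f,f_n\rangle f_n,\qquad
T_*^\varepsilon f(u):=\sup_N\|T_N^\varepsilon f(u)\|.
\]
The \emph{unconditional constant} $U_{p,X}$ is the supremum of the norms of all the operators $T_N^\varepsilon$ on $L^p(X)$. Our main result is the following.

\begin{thm}\label{thm:main}
For every $k$ there is a constant $C_k$ such that the following statements hold for every admissible sequence, every $X$, every $\varepsilon$ and all $1<p<\infty$.
\begin{enumerate}
\item[(i)] We have
\[
\beta_{p,X}\leq U_{p,X}\leq C_k\,\beta_{p,X}.
\]
In particular, the expansions of all $f\in L^p(X)$ converge unconditionally if and only if $X$ is a UMD space.
\item[(ii)] If $X$ is a UMD space, then
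\[
|\{T_*^\varepsilon f>s\}|\leq C_k\,\beta_{2,X}\frac{\|f\|_{1}}{s},\qquad f\in L^1(X),\ s>0.
\]
\item[(iii)] If $X$ is a UMD space and $\omega$ is an $A_p$ weight on $[0,1]$, then
\[
\|T_*^\varepsilon f\|_{L^p(\omega)}\leq c_pC_k\,\beta_{2,X}\,[\omega]_{A_p}^{\max(1,\frac1{p-1})}\|f\|_{L^p(\omega;X)},
\]
where $c_p$ depends only on $p$.
\end{enumerate}
\end{thm}

By Burkholder's theorem \cite{Bur84}, $\beta_{p,\mathbb R}=\max(p-1,1/(p-1))$. So (i) gives the exact order in $p$ of the scalar unconditional constant of each individual spline system. The power of $[\omega]_{A_p}$ in (iii) is also optimal for each system (Remark \ref{rem:sharp}).

All the upper bounds come from one identity. Let $\Delta$ be the set of triples $z=(z_1,z_2,z_3)$ with $0\leq z_1<z_2<z_3\leq1$, and let $h_z$ be the $L^2$-normalization of
\[
\frac{\one_{(z_1,z_2)}}{z_2-z_1}-\frac{\one_{(z_2,z_3)}}{z_3-z_2}.
\]
Start from the trivial partition of $(0,1)$ and repeatedly cut an interval $(z_1,z_3)$ of the current partition at an interior point $z_2$. The resulting finite or infinite sequence of functions $h_z$ is called a \emph{general Haar system}.

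\begin{thm}\label{thm:rep}
For every $k$ and every admissible sequence, there exist a random general Haar system, divided into consecutive finite (possibly empty) blocks $\cH_2,\cH_3,\dots$, and random real coefficients $c_h$ with $|c_h|\leq C_k$, such that
\[
\langle f,f_n\rangle f_n=\bE\sum_{h\in\cH_n}c_h\langle f,h\rangle h\qquad\text{a.e. on }[0,1]
\]
for all $n\geq2$, all Banach spaces $X$ and all $f\in L^1(X)$.
\end{thm}

Unconditionality in scalar $L^p$, $1<p<\infty$, was proved for dyadic knots by Bo\v ckarev \cite{Boc75} ($k=2$) and Ciesielski \cite{Cie79} (all $k$). For arbitrary knots it is due to Gevorkyan and Kamont \cite{GK04} ($k=2$) and Passenbrunner \cite{Pas14} (all $k$). Theorem \ref{thm:main} strengthens the last of these results and gives a new proof of it. The scalar weak type $(1,1)$ inequality has been available under geometric conditions. Kamont and Keryan obtained it for $(k-1)$-regular knots (see the account in \cite[Section~1]{Pas22}), and Passenbrunner \cite{Pas22} for $k$-regular knots. For locally supported systems, which include discontinuous splines, a decomposition of Gundy type is given in \cite{GKP23}. For the other endpoint space, $H^1$, a regularity condition is necessary for unconditionality \cite{GKKP15}. With values in UMD spaces, Figiel \cite{Fig88} treated the classical Franklin system, and Kamont and M\"uller \cite{KM06} treated $k=2$ with quasi-dyadic, weakly regular knots.

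The idea of writing an operator as an average of Haar operators comes from the work of Petermichl \cite{Pet00} and of Dragi\v cevi\'c and Volberg \cite{DV03} on singular integrals. Bounds that are linear in $\beta_{p,X}$ are known for classes of singular integrals with smooth even kernels \cite{GMS10,PS14b}, but they fail for the Hilbert transform \cite{LN26}. Instead of random dyadic grids, we use partitions generated by a Poisson process adapted to the knots. The way in which we use a thin random sample resembles the method of Clarkson and Shor \cite{CS89}. The only deep fact about splines that we need is the estimate of Passenbrunner and Shadrin \cite{PS14} for the inverse Gram matrix, which rests on Shadrin's theorem \cite{Sha01}. We do not determine the growth of $C_k$ in $k$.

The article is organized as follows. Section \ref{sec:prel} lists the known results that we use. In Section \ref{sec:prop} we estimate the derivative of $f_n$, and show that $f_n$ is damped across any short interval that contains $k$ old knots. Section \ref{sec:comb} sums the resulting bounds over $n$. Section \ref{sec:rep} proves Theorem \ref{thm:rep}. Section \ref{sec:techn} puts standard martingale estimates into a form that can be averaged, and Section \ref{sec:main} proves Theorem \ref{thm:main}.

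\section{Preliminaries}\label{sec:prel}
For numbers or measures, $A\lesssim B$ means that $A\leq CB$ with $C$ depending only on $k$. We write $|E|$ for Lebesgue measure, $\one_E$ for the indicator of $E$ and $\delta_x$ for the unit mass at $x$. For $f\in L^1(X)$ and an interval $I\subset[0,1]$, let $\bar f_I:=|I|^{-1}\int_I\|f\|$. The Hardy--Littlewood maximal function $\cM f(u):=\sup_{I\ni u}\bar f_I$ satisfies $|\{\cM f>s\}|\leq2\|f\|_1/s$.

We begin with B-splines, for which we refer to \cite[Chapter 5]{DL93}. Fix $n\geq2$, put $M=n+k-1$ and list the knots of $\cT_n$ as
\[
0=\tau_1=\dots=\tau_k<\tau_{k+1}\leq\dots\leq\tau_M<\tau_{M+1}=\dots=\tau_{M+k}=1.
\]
Knots are always counted with multiplicity. The B-splines $N_1,\dots,N_M$ form a basis of $\cS_n$, with $0\leq N_j\leq1$ and $\supp N_j=[\tau_j,\tau_{j+k}]$. Let
\[
\Omega_j:=[\tau_j,\tau_{j+k-1}],\qquad 1\leq j\leq M+1.
\]
If $|\Omega_j|>0$, let $\mu_j$ be the probability measure whose density is a multiple of the B-spline of order $k-1$ with knots $\tau_j,\dots,\tau_{j+k-1}$. Otherwise let $\mu_j:=\delta_{\tau_j}$. We extend splines by zero outside $[0,1]$ and denote by $D$ the distributional derivative on $\mathbb R$. Then
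\begin{equation}\label{eq:der}
DN_j=\mu_j-\mu_{j+1},\qquad |\Omega_j|\,\mu_j\leq k\one_{\Omega_j}(y)\dif y.
\end{equation}

Choose $i_0$ with $t_n=\tau_{i_0}$, so that $k+1\leq i_0\leq M$. By B\"ohm's formula \cite{Boe80}, the B-splines of $\cT_{n-1}$ are the functions $N_j$ with $j\notin[i_0-k,i_0]$, together with
\begin{equation}\label{eq:boehm}
\vartheta_jN_j+(1-\vartheta_{j+1})N_{j+1},\quad i_0-k\leq j<i_0,\qquad\text{where }\vartheta_j:=\frac{\tau_{i_0}-\tau_j}{\tau_{j+k}-\tau_j}.
\end{equation}

\begin{thm}[\cite{PS14}]\label{thm:gram}
There is $\gamma\in(0,1)$, depending only on $k$, such that the inverse $(b_{ij})$ of the matrix $(\langle N_i,N_j\rangle)_{i,j=1}^M$ satisfies
\[
|b_{ij}|\lesssim\frac{\gamma^{|i-j|}}{\tau_{\max(i,j)+k}-\tau_{\min(i,j)}}.
\]
\end{thm}
The denominator is the length of the convex hull of $\supp N_i\cup\supp N_j$.

We turn to martingales. The constant $\beta_{p,X}$ is the least $\beta$ such that $\|\sum\pm d_j\|_{p}\leq\beta\|\sum d_j\|_{p}$ for all finite $X$-valued martingale difference sequences and all signs, and $X$ is a UMD space if it is finite. Its finiteness does not depend on $p\in(1,\infty)$. Its value is unchanged if only Paley--Walsh (dyadic) martingales are considered; see \cite[Section 4.2]{HNVW16}. If $(h_j)$ is a general Haar system, then $\int f,\langle f,h_1\rangle h_1,\langle f,h_2\rangle h_2,\dots$ are the differences of a sequence of conditional expectations of $f$. Hence, by convexity,
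\begin{equation}\label{eq:umd}
\Big\|\sum_{j\leq m}c_j\langle f,h_j\rangle h_j\Big\|_{p}\leq\beta_{p,X}\|f\|_{p},\qquad c_j\in[-1,1].
\end{equation}
The intervals occurring in the successive partitions are the \emph{atoms} of the Haar system.

A weight $\omega$ belongs to $A_p$ if
\[
[\omega]_{A_p}:=\sup_{I}\Big(\frac1{|I|}\int_I\omega\Big)\Big(\frac1{|I|}\int_I\omega^{-1/(p-1)}\Big)^{p-1}<\infty,
\]
where $I$ runs through the subintervals of $[0,1]$. We need the weighted bound for sparse operators; see \cite{Moe12} and, for arbitrary atomic filtrations, \cite[Section 2]{Lac17}.
\begin{prop}\label{prop:sparse}
Let $\cQ$ be a family of atoms of a general Haar system. Suppose that for each $I\in\cQ$, the members of $\cQ$ strictly contained in $I$ cover at most half of $I$. Then, for $1<p<\infty$,
\[
\Big\|\sum_{I\in\cQ}\bar f_I\one_I\Big\|_{L^p(\omega)}\leq c_p[\omega]_{A_p}^{\max(1,\frac1{p-1})}\|f\|_{L^p(\omega;X)}.
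\]
\end{prop}

Finally, we regard a Poisson process $\eta$ on $[0,1]$ with finite intensity measure $\mu$ as a random finite counting measure. The measure $\mu$ may have point masses, in which case $\eta$ may have multiple points. We have $\mathbb P(\eta(E)=0)=e^{-\mu(E)}$. A sum of independent Poisson processes is a Poisson process, and the intensities add. Mecke's formula \cite[Theorem 4.1]{LP18} states that for measurable $F\geq0$,
\begin{equation}\label{eq:mecke}
\bE\int F(x,\eta)\,\eta(\mathrm dx)=\int\bE F(x,\eta+\delta_x)\,\mu(\mathrm dx).
\end{equation}

\section{Properties of derivatives of orthogonal splines}\label{sec:prop}
Throughout this section $n\geq2$ is fixed, $t:=t_n=\tau_{i_0}$ and $\gamma_j:=\gamma^{|j-i_0|}$. Write $f_n=\sum_{j=1}^Mw_jN_j$ and put $w_0=w_{M+1}=0$. By \eqref{eq:der},
\begin{equation}\label{eq:Df}
Df_n=\sum_{j=1}^{M+1}v_j\mu_j,\qquad v_j:=w_j-w_{j-1}.
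\end{equation}

\begin{defin}
The \emph{characteristic radius} $r=r_n$ is the $k$-th smallest of the numbers $|\tau_l-t|$, $l\neq i_0$. We call $j$ a \emph{cluster index} if $j\leq i_0\leq j+k-1$ and $0<|\Omega_j|<r/3$. In that case we put $Z_n:=\Omega_j$.
\end{defin}

We have $r>0$, since $t$ has multiplicity at most $k$. There is at most one cluster index, since two of them would give $k$ knots besides $\tau_{i_0}$ at distance less than $r$ from $t$. If there is none, we put $Z_n:=\emptyset$.

For a closed interval $A$, define
\[
\ell(A):=r+\max_{x\in A}|x-t|.
\]
If two closed intervals $A,B$ intersect, then $\ell(B)\leq\ell(A)+|B|$, and therefore
\begin{equation}\label{eq:ell}
\min\Big(1,\frac{|B|}{\ell(A)}\Big)\leq\frac{2|B|}{\ell(A)+|B|}\leq\frac{2|B|}{\ell(B)}.
\end{equation}

The radius $r$ plays the role of the length of the characteristic interval in \cite{GK04,Pas14}. The next lemma is a form of the coefficient estimate in \cite[Section~3]{Pas14}, for which we give a short proof.

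\begin{lem}\label{lem:coef}
For all indices $j$,
\[
|w_j|\lesssim\frac{\gamma_j\,r^{1/2}}{\ell(\supp N_j)},\qquad |v_j|\lesssim\frac{\gamma_j\,r^{1/2}}{\ell(\Omega_j)}.
\]
\end{lem}
\begin{proof}
Let $\alpha_j:=\langle f_n,N_j\rangle$. Since $f_n\perp\cS_{n-1}$, B\"ohm's formula gives
\begin{equation}\label{eq:alpha}
\alpha_j=0\qquad\text{for }j\notin[i_0-k,i_0],
\end{equation}
and $\vartheta_j\alpha_j+(1-\vartheta_{j+1})\alpha_{j+1}=0$ for $i_0-k\leq j<i_0$.

Start with $\tau_{i_0}$ and, $k$ times in succession, adjoin whichever of the two adjacent knots is nearer to $t$. We obtain knots $\tau_{j_0},\dots,\tau_{j_0+k}$, with $i_0-k\leq j_0\leq i_0$, that have distance at most $r$ from $t$, while all other knots have distance at least $r$. If $i_0-k\leq j<j_0$, then $t-\tau_j\geq r\geq\tau_{j+k}-t$. Hence $\vartheta_j\geq1/2$ and $|\alpha_j|\leq2|\alpha_{j+1}|$. In the same way, if $j_0<j\leq i_0$, then $1-\vartheta_j\geq1/2$ and $|\alpha_j|\leq2|\alpha_{j-1}|$. So, for all $j$,
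\[
|\alpha_j|\leq2^k|\alpha_{j_0}|\leq2^k\|N_{j_0}\|_2\leq2^k(2r)^{1/2}.
\]

Now $w_j=\sum_{l=i_0-k}^{i_0}b_{jl}\alpha_l$. For these $l$, the interval $\supp N_l$ contains $t$ and has length at least $r$. The convex hull of $\supp N_j\cup\supp N_l$ thus has length at least $\ell(\supp N_j)/2$, and Theorem \ref{thm:gram} gives the bound for $w_j$. The bound for $v_j$ follows, because $\Omega_j\subset\supp N_l$ for $l\in\{j-1,j\}\cap[1,M]$.
\end{proof}

If $x\in\Omega_i$ and $y$ lies between $x$ and $t$, Lemma \ref{lem:coef} gives $|v_i||x-y|\lesssim\gamma_ir^{1/2}$. This is not enough for our purposes. The following lemma gains a further factor when $y$ lies in a short interval $\Omega_j$.

\begin{lem}\label{lem:gain}
Let $x\in\Omega_i$ and $y\in\Omega_j$, where $y$ lies strictly between $x$ and $t$, and $j$ is not a cluster index. Then
\[
|v_i|\,|x-y|\lesssim\gamma_i\,r^{1/2}\frac{|\Omega_j|}{\ell(\Omega_j)}.
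\]
\end{lem}
\begin{proof}
Reflecting $[0,1]$ changes each of the numbers $|i-i_0|$ by less than $k$, so we may assume that $x<y<t$. Then $j<i_0$ and $y-x\leq\ell(\Omega_i)$.

\textsc{Case 1:} $j>i_0-k$. The interval $\Omega_j$ contains both $y$ and $t$, and $j$ is not a cluster index. Hence $|\Omega_j|\geq r/3$ and $\ell(\Omega_j)\leq4|\Omega_j|$, so the assertion follows from Lemma \ref{lem:coef}.

\textsc{Case 2:} $j\leq i_0-k$ and $x\geq\tau_j$. Here $x\in\Omega_i\cap\Omega_j$ and $y-x\leq\min(\ell(\Omega_i),|\Omega_j|)$. The assertion follows from Lemma \ref{lem:coef} and \eqref{eq:ell}.

\textsc{Case 3:} $j\leq i_0-k$ and $x<\tau_j$. Now $i<j$ and $\ell(\Omega_i)\geq\ell(\Omega_j)$, so Lemma \ref{lem:coef} gives the required bound for $|v_i||\Omega_j|$. As $y-x\leq(\tau_j-x)+|\Omega_j|$, it remains to show that
\begin{equation}\label{eq:goal}
|w_l|(\tau_j-x)\lesssim\gamma_i\,r^{1/2}\frac{|\Omega_j|}{\ell(\Omega_j)},\qquad l\in\{i-1,i\},\ l\geq1.
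\end{equation}

Consider the left part $g:=\sum_{a<j}w_aN_a$ of $f_n$. For $m<j$ we have $\langle f_n,N_m\rangle=0$ by \eqref{eq:alpha}. Thus
\[
\langle g,N_m\rangle=
\begin{cases}
-\sum_{a\geq j}w_a\langle N_a,N_m\rangle,&m<j,\\
\phantom{-}\sum_{a<j}w_a\langle N_a,N_m\rangle,&m\geq j.
\end{cases}
\]
In each term, one of the indices $a,m$ is less than $j$ and the other is at least $j$. So $N_aN_m$ vanishes outside $\Omega_j$. Let $\Gamma$ be the set of indices $a$ with $|\supp N_a\cap\Omega_j|>0$; they all satisfy $|a-j|<k$. Then $\langle g,N_m\rangle=0$ for $m\notin\Gamma$. For $m\in\Gamma$, we use Lemma \ref{lem:coef}, the inequality $|\supp N_a|\leq2\ell(\supp N_a)$ and \eqref{eq:ell} to get
\[
|\langle g,N_m\rangle|\leq\sum_{a\in\Gamma}|w_a|\min(|\supp N_a|,|\Omega_j|)\lesssim\gamma_j\,r^{1/2}\frac{|\Omega_j|}{\ell(\Omega_j)}.
\]

Let $l$ be as in \eqref{eq:goal}. Since $l<j$, the number $w_l$ is also a B-spline coefficient of $g$, and so $w_l=\sum_{m\in\Gamma}b_{lm}\langle g,N_m\rangle$. For $m\in\Gamma$, the convex hull of $\supp N_l\cup\supp N_m$ contains $[x,\tau_j]$. Theorem \ref{thm:gram} therefore gives $|b_{lm}|(\tau_j-x)\lesssim\gamma^{j-i}$. Since $\gamma^{j-i}\gamma_j=\gamma_i$, this proves \eqref{eq:goal}.
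\end{proof}

\section{Combinatorics of characteristic radii}\label{sec:comb}
We now let $n$ vary. Put $q:=\gamma^{1/2}$, and let $d_n(x,y)$ be the number of knots of $\cT_n$ in the closed interval with endpoints $x$ and $y$. If $y$ is not a knot, $I_n(y)$ denotes the grid interval of $\cT_n$ that contains $y$. For $n\geq2$ we define two finite measures on $[0,1]$ by
\[
\lambda_n:=\sum_{\tau\in\cT_n}\delta_\tau+\frac{\mathrm dy}{|I_n(y)|},\qquad
\kappa_n:=\delta_{t_n}+\Big(\rho_n(y)+\frac{\one_{Z_n}(y)}{|Z_n|}\Big)\dif y,
\]
where
\[
\rho_n(y):=\frac{q^{d_n(y,t_n)}\,r_n}{(r_n+|y-t_n|+|I_n(y)|)^2}
\]
and the term with $Z_n$ is omitted if $Z_n=\emptyset$. The measures $\lambda_n$ increase with $n$. An open interval $(x,y)$ meets at most $d_n(x,y)+1$ grid intervals, and a point that is not a knot lies in fewer than $k$ of the intervals $\Omega_j$ associated to $\cT_n$. Together with \eqref{eq:der}, this shows that
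\begin{equation}\label{eq:lambda}
\lambda_n([x,y])\leq2d_n(x,y)+1,\qquad\sum_{j=1}^{M+1}\mu_j\lesssim\lambda_n.
\end{equation}

\begin{lem}\label{lem:pack}
For every $N\geq2$ we have $\sum_{n=2}^N\kappa_n\lesssim\lambda_N$.
\end{lem}
\begin{proof}
Clearly $\sum_{n=2}^N\delta_{t_n}\leq\lambda_N$. To treat the densities, fix a point $y$ that is not a knot and put $L:=|I_N(y)|$. Then $|I_n(y)|\geq L$ for $n\leq N$.

Fix $m\geq1$ and let $\psi(s):=(s-y+L)^{-1}$ for $s>y$. Let $\Psi_n$ be the sum of the values of $\psi$ at the first $m+k$ knots of $\cT_n$ to the right of $y$, or at all of them if there are fewer. The sequence $(\Psi_n)$ is nondecreasing, and $0\leq\Psi_n\leq(m+k)/L$. Suppose that $t_n>y$ and $d_n(y,t_n)=m$. In passing from $\Psi_{n-1}$ to $\Psi_n$, the term $\psi(t_n)$ is added, and at most one term $\psi(s)$ is removed. The removed knot $s$ comes at least $k$ places after $t_n$ in $\cT_n$, so $s\geq t_n+r_n$. Hence
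\[
\Psi_n-\Psi_{n-1}\geq\psi(t_n)-\psi(t_n+r_n)\geq\frac{r_n}{(r_n+|y-t_n|+L)^2}.
\]
We sum over these $n$, argue symmetrically for $t_n<y$, and then sum over $m$. This gives
\[
\sum_{n=2}^N\rho_n(y)\leq\sum_{m\geq1}q^m\frac{2(m+k)}{L}\lesssim\frac1L.
\]

Next suppose that $y\in Z_n\cap Z_{n'}$ with $n<n'$. The interval $Z_n$ contains $k$ knots of $\cT_{n'-1}$, and all of them lie within distance $|Z_n|+|Z_{n'}|$ of $t_{n'}$. Therefore
\[
3|Z_{n'}|<r_{n'}\leq|Z_n|+|Z_{n'}|,
\]
so $|Z_{n'}|<|Z_n|/2$. Moreover, if $y\in Z_n$ and $n\leq N$, then $Z_n\supset I_N(y)$. It follows that $\sum_{n=2}^N\one_{Z_n}(y)/|Z_n|\leq2/L$.
\end{proof}

\section{Averages of Haar projections}\label{sec:rep}
For $z\in\Delta$, let $H_zf:=\langle f,h_z\rangle h_z$. On each of $(z_1,z_2)$ and $(z_2,z_3)$, this function equals the mean of $f$ over that interval minus its mean over $(z_1,z_3)$. In particular,
\begin{equation}\label{eq:HM}
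\|H_zf(u)\|\leq2\cM f(u).
\end{equation}
If $x,y,t$ are distinct, we write $H_{\{x,y,t\}}:=H_z$, where $z$ is their increasing rearrangement. Otherwise we put $H_{\{x,y,t\}}:=0$.

\begin{lem}\label{lem:id}
Let $\phi$ be a real function of bounded variation that vanishes outside $[0,1]$ and has integral zero. Let $\nu:=D\phi$, $t\in[0,1]$ and $f\in L^1(X)$. Then, almost everywhere,
\[
\langle f,\phi\rangle\phi=-\frac12\iint\sgn\big((x-t)(y-t)\big)\,|x-y|\,H_{\{x,y,t\}}f\;\nu(\mathrm dx)\,\nu(\mathrm dy).
\]
\end{lem}
\begin{proof}
Let $\chi_x:=\one_{(t,x)}$ for $x\geq t$ and $\chi_x:=-\one_{(x,t)}$ for $x<t$. Then $\int\chi_x=x-t$, and
\begin{equation}\label{eq:chi}
\int\chi_x\,\nu(\mathrm dx)=-\phi\quad\text{a.e.},\qquad\int(x-t)\,\nu(\mathrm dx)=-\int\phi=0.
\end{equation}
Put $A_xf:=\langle f,\chi_x\rangle\chi_x/(x-t)$ for $x\neq t$, and $A_tf:=0$. Then $\|A_xf\|\leq\cM f$ pointwise.

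Suppose that $x,y,t$ are distinct. The function $(y-t)\chi_x-(x-t)\chi_y$ has integral zero, is constant on the two intervals between these points, and vanishes elsewhere. It is thus a multiple of the corresponding Haar function, and a direct computation shows that its squared $L^2$-norm is $|x-t||y-t||x-y|$. Expanding the associated rank one operator and dividing by $(x-t)(y-t)$, we get
\begin{multline*}
\sgn\big((x-t)(y-t)\big)|x-y|H_{\{x,y,t\}}f\\
=(y-t)A_xf+(x-t)A_yf-\langle f,\chi_x\rangle\chi_y-\langle f,\chi_y\rangle\chi_x
\end{multline*}
away from the points $x,y,t$. If two of these points coincide, both sides vanish. Evaluate the identity at a point $u\neq t$ with $\cM f(u)<\infty$ and $\nu(\{u\})=0$, and integrate with respect to $\nu\otimes\nu$. By \eqref{eq:chi}, the first two terms on the right contribute $0$, and for almost every $u$ the last two contribute $-2\langle f,\phi\rangle\phi(u)$.
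\end{proof}

\begin{lem}\label{lem:measure}
For each $n\geq2$ there is a finite signed measure $m_n$ on $\Delta$ such that
\begin{equation}\label{eq:mn}
\langle f,f_n\rangle f_n=\int_\Delta H_zf\;m_n(\mathrm dz)\quad\text{a.e.},\qquad f\in L^1(X),
\end{equation}
and
\begin{equation}\label{eq:mnbound}
|m_n|(\mathrm dz)\lesssim q^{d_n(z_1,z_3)}\,\lambda_n(\mathrm dz_1)\,\kappa_n(\mathrm dz_2)\,\lambda_n(\mathrm dz_3).
\end{equation}
\end{lem}
\begin{proof}
We use the notation of Section \ref{sec:prop}. Since $f_n$ is orthogonal to the constants, Lemma \ref{lem:id} applies with $\phi=f_n$ and $t=t_n$. It gives \eqref{eq:mn}, where $m_n$ is the image of the measure
\[
-\frac12\sgn\big((x-t)(y-t)\big)|x-y|\sum_{i,j}v_iv_j\,\mu_i(\mathrm dx)\,\mu_j(\mathrm dy),
\]
restricted to the set where $x,y,t$ are distinct, under the map that sends $(x,y)$ to the increasing rearrangement $z$ of $x,y,t$.

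Let $x\in\Omega_i$ and $y\in\Omega_j$. Then $d_n(x,t)\leq|i-i_0|+3k$, and likewise for $y$. Hence
\begin{equation}\label{eq:decay}
\gamma_i\gamma_j\lesssim\gamma^{d_n(z_1,z_3)}\leq q^{d_n(z_1,z_3)}q^{d_n(z_2,t)}.
\end{equation}
Since $|x-y|\leq\ell(\Omega_i)+\ell(\Omega_j)$ and $\ell\geq r$, Lemma \ref{lem:coef} gives
\begin{equation}\label{eq:crude}
|v_iv_j||x-y|\lesssim\gamma_i\gamma_j.
\end{equation}
By the symmetry in $x$ and $y$, there are two cases to consider.

\textsc{Case 1:} $z_2=t$. By \eqref{eq:crude}, \eqref{eq:decay} and \eqref{eq:lambda}, the variation of this part of $m_n$ is at most a constant times $q^{d_n(z_1,z_3)}\lambda_n\otimes\delta_t\otimes\lambda_n$. It remains to note that $\delta_t\leq\kappa_n$.

\textsc{Case 2:} $z_2=y$. If $j$ is a cluster index, then \eqref{eq:crude}, \eqref{eq:decay} and \eqref{eq:der} give
\[
|v_iv_j||x-y|\,\mu_j(\mathrm dy)\lesssim q^{d_n(z_1,z_3)}\frac{\one_{Z_n}(y)}{|Z_n|}\dif y.
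\]
For every other $j$, we use Lemma \ref{lem:gain} for $v_i$ and Lemma \ref{lem:coef} for $v_j$ to obtain
\begin{align*}
|v_iv_j||x-y|\,\mu_j(\mathrm dy)&\lesssim\gamma_i\gamma_j\frac{r}{\ell(\Omega_j)^2}\,|\Omega_j|\,\mu_j(\mathrm dy)\\
&\lesssim q^{d_n(z_1,z_3)}\rho_n(y)\one_{\Omega_j}(y)\dif y.
\end{align*}
The second step uses \eqref{eq:der}, \eqref{eq:decay} and the inequality $r+|y-t|+|I_n(y)|\leq3\ell(\Omega_j)$, valid for all $y\in\Omega_j$ other than knots. The sum of these bounds over $j$ is at most a constant times $q^{d_n(z_1,z_3)}\kappa_n(\mathrm dy)$. The outer points $x$ and $t$ carry the measures $\sum_i\mu_i\lesssim\lambda_n$ and $\delta_t\leq\lambda_n$. This proves \eqref{eq:mnbound}.
\end{proof}

We now realize all the measures $m_n$ within a single random Haar system.

\begin{proof}[Proof of Theorem \ref{thm:rep}]
By Lemma \ref{lem:pack}, there is a constant $A$ depending only on $k$ such that
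\[
\Lambda_n:=\lambda_n+\sum_{l=2}^n\kappa_l\leq A\lambda_n,\qquad n\geq2.
\]
Define $\theta>0$ by $e^{-2A\theta}=q$, and put $\lambda_1:=0$. Let $\xi_2,\eta_2,\xi_3,\eta_3,\dots$ be independent Poisson processes on $[0,1]$, where $\xi_n$ has intensity $\theta(\lambda_n-\lambda_{n-1})$ and $\eta_n$ has intensity $\theta\kappa_n$. The processes
\[
\Xi_n:=\sum_{l=2}^n\xi_l,\qquad\Pi_n:=\Xi_n+\sum_{l=2}^n\eta_l
\]
then have intensities $\theta\lambda_n$ and $\theta\Lambda_n$.

Cut $(0,1)$ successively at the points of $\xi_2,\eta_2,\xi_3,\eta_3,\dots$, going from left to right within each process. The points $0$ and $1$, and points that have already been used, are skipped. This produces a general Haar system. Let $\cH_n$ be the block of functions created by $\xi_n$ and $\eta_n$.

Call $z\in\Delta$ \emph{$n$-isolated} if $z_1$ and $z_3$ are points of $\Xi_n$, $z_2$ is a point of $\eta_n$, and $\Pi_n([z_1,z_3])=3$. In this situation, $(z_1,z_3)$ is an interval of the current partition at the moment when $z_2$ is inserted. Hence $h_z\in\cH_n$.

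For a measurable function $F\geq0$ on $\Delta$, three applications of \eqref{eq:mecke} give
\begin{align*}
\bE\sum_{z\ n\text{-isolated}}F(z)&=\bE\int_\Delta F(z)\one_{\{\Pi_n([z_1,z_3])=3\}}\,\Xi_n(\mathrm dz_1)\,\eta_n(\mathrm dz_2)\,\Xi_n(\mathrm dz_3)\\
&=\int_\Delta F\dif\pi_n,
\end{align*}
where
\[
\pi_n(\mathrm dz):=\theta^3e^{-\theta\Lambda_n([z_1,z_3])}\,\lambda_n(\mathrm dz_1)\,\kappa_n(\mathrm dz_2)\,\lambda_n(\mathrm dz_3).
\]
No diagonal terms occur, because $z_1\neq z_3$ on $\Delta$. The formula extends to $X$-valued functions $F$ that are integrable with respect to $\pi_n$.

By \eqref{eq:lambda} and the choice of $\theta$,
\[
e^{-\theta\Lambda_n([z_1,z_3])}\geq q^{d_n(z_1,z_3)+1/2}.
\]
So \eqref{eq:mnbound} shows that $|m_n|\lesssim\pi_n$. Thus $m_n=\sigma_n\pi_n$ for a Borel function $\sigma_n$ that is bounded everywhere by a constant depending only on $k$. For $h\in\cH_n$, put $c_h:=\sigma_n(z)$ if $h=h_z$ for an $n$-isolated triple $z$, and $c_h:=0$ otherwise. If $\cM f(u)<\infty$, the function $F(z)=\sigma_n(z)H_zf(u)$ is bounded by \eqref{eq:HM}, and we get
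\[
\bE\sum_{h\in\cH_n}c_h\langle f,h\rangle h(u)=\int_\Delta H_zf(u)\,m_n(\mathrm dz).
\]
In view of \eqref{eq:mn}, this is the assertion.
\end{proof}

\section{Technical estimates for Haar systems}\label{sec:techn}
A weak type $(1,1)$ inequality cannot be averaged directly. We use instead an integral inequality whose exceptional set does not depend on the Haar system. In this section, $X$ is a UMD space, $\beta:=\beta_{2,X}$, $(h_j)$ is a general Haar system, $c_j\in[-1,1]$, and
\[
R_*f(u):=\sup_m\Big\|\sum_{j\leq m}c_j\langle f,h_j\rangle h_j(u)\Big\|.
\]
By monotone convergence, we may assume in the proofs that the system is finite. The arguments are known ones: Lemma \ref{lem:cz} uses the Calder\'on--Zygmund decomposition of \cite{LMP14}, and Lemma \ref{lem:weight} follows \cite{Lac17}.

\begin{lem}\label{lem:cz}
For $f\in L^1(X)$, the function $F=R_*f$ satisfies
\begin{equation}\label{eq:linear}
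\int_EF\leq2\|f\|_1+5\beta\big(s|E|\,\|f\|_1\big)^{1/2}
\end{equation}
for all $s>0$ and all measurable $E\subset\{\cM f\leq s\}$. Every measurable function $F\geq0$ with this property satisfies
\begin{equation}\label{eq:weak}
|\{F>\beta s\}|\leq31\|f\|_1/s,\qquad s>0.
\end{equation}
\end{lem}
\begin{proof}
We may assume that $E\neq\emptyset$, so that $\|f\|_1\leq s$. Let $Q$ run through the maximal atoms with $\bar f_Q>s$. They do not meet $E$, and each was obtained by cutting an atom $\widehat Q$ with $\bar f_{\widehat Q}\leq s$. Let $x_Q:=\int_Qf$, and let $\widetilde f$ be the conditional expectation of $f$ with respect to the final partition. Define
\[
g_1:=\widetilde f\,\one_{(\bigcup Q)^c},\quad g_2:=\sum_Qx_Q\frac{\one_{\widehat Q}}{|\widehat Q|},\quad g_3:=\sum_Qx_Q\Big(\frac{\one_Q}{|Q|}-\frac{\one_{\widehat Q}}{|\widehat Q|}\Big).
\]
The function $\widetilde f-g_1-g_2-g_3$ vanishes outside $\bigcup Q$ and has mean zero on each $Q$. Its expansion therefore involves only Haar functions that vanish on $E$. Hence $R_*f\leq R_*(g_1+g_2)+R_*g_3$ on $E$.

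Each summand of $g_3$ is a multiple of one Haar function, so $\|R_*g_3\|_1\leq2\|f\|_1$. We have $\|g_1\|\leq s$ almost everywhere, so $\|g_1\|_2^2\leq s\|f\|_1$. Since any two atoms are nested or disjoint,
\[
\|g_2\|_2^2\leq2\sum_Q\frac{\|x_Q\|}{|\widehat Q|}\sum_{Q':\,\widehat{Q'}\subset\widehat Q}\|x_{Q'}\|\leq2\sum_Q\|x_Q\|\,\bar f_{\widehat Q}\leq2s\|f\|_1.
\]
By Doob's inequality and \eqref{eq:umd}, $\|R_*(g_1+g_2)\|_2\leq2(1+\sqrt2)\beta(s\|f\|_1)^{1/2}$. The Cauchy--Schwarz inequality now gives \eqref{eq:linear}.

For the second assertion, assume that $f\neq0$ and apply \eqref{eq:linear} to $E=\{F>\beta s\}\cap\{\cM f\leq s\}$. Since $\beta\geq1$, the number $a=s|E|/\|f\|_1$ satisfies $a\leq2+5\sqrt a$, whence $a\leq29$. Adding the bound $|\{\cM f>s\}|\leq2\|f\|_1/s$ gives \eqref{eq:weak}.
\end{proof}

\begin{lem}\label{lem:weight}
For $1<p<\infty$ and $\omega\in A_p$,
\[
\|R_*f\|_{L^p(\omega)}\leq129\,c_p\,\beta\,[\omega]_{A_p}^{\max(1,\frac1{p-1})}\|f\|_{L^p(\omega;X)}.
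\]
\end{lem}
\begin{proof}
Let $A_j$ be the atom cut by $h_j$. For an atom $I$, define $R_*^I$ like $R_*$, but using only the indices $j$ with $A_j\subset I$. For an atom $Q\subset I$, let $y_Q$ be the constant value on $Q$ of $\sum_{j:\,Q\subsetneq A_j\subset I}c_j\langle f,h_j\rangle h_j$. Then $R_*^If(u)=\max\{\|y_Q\|:u\in Q\subset I\}$ for almost every $u\in I$.

Select the maximal atoms $Q\subset I$ for which $\bar f_Q>64\bar f_I$ or $\|y_Q\|>64\beta\bar f_I$. By \eqref{eq:weak}, rescaled to $I$, their total length is at most $(1+31)|I|/64=|I|/2$. On a selected atom $Q$, the term belonging to the cut that created $Q$ has norm at most $\bar f_Q+64\bar f_I$. Therefore
\[
R_*^If\leq128\beta\bar f_I\one_I+\sum_{Q\text{ selected}}\big(\bar f_Q\one_Q+R_*^Qf\big)\qquad\text{a.e.}
\]
Iterating this from $I=(0,1)$, we get $R_*f\leq129\beta\sum_{I\in\cQ}\bar f_I\one_I$ for a family $\cQ$ to which Proposition \ref{prop:sparse} applies.
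\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with the upper bounds. Let $C$ be the constant of Theorem \ref{thm:rep} and define the random operators
\[
R_Nf:=\sum_{n=2}^N\sum_{h\in\cH_n}\frac{\varepsilon_nc_h}{C}\langle f,h\rangle h.
\]
Since the blocks $\cH_n$ are consecutive, these are partial sums of one Haar multiplier with coefficients in $[-1,1]$. By Theorem \ref{thm:rep},
\begin{equation}\label{eq:avg}
T_N^\varepsilon f=T_1^\varepsilon f+C\,\bE R_Nf\quad\text{a.e.},\qquad N\geq2.
\end{equation}
For $N\leq1$, the operator $T_N^\varepsilon$ involves only the first $k$ orthonormal polynomials, so $\|T_N^\varepsilon f\|_\infty\lesssim\|f\|_1$. Minkowski's inequality and \eqref{eq:umd} now give $U_{p,X}\lesssim\beta_{p,X}$.

From \eqref{eq:avg} we also get
\[
T_*^\varepsilon f\lesssim\|f\|_1+F\quad\text{a.e.},\qquad F(u):=\bE\sup_N\|R_Nf(u)\|.
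\]
By Lemma \ref{lem:cz} and Fubini's theorem, $F$ satisfies \eqref{eq:linear}, and hence \eqref{eq:weak}. This proves (ii). Part (iii) follows from Lemma \ref{lem:weight} and Minkowski's inequality, because by H\"older's inequality the constant function $\|f\|_1$ has $L^p(\omega)$-norm at most $[\omega]_{A_p}^{1/p}\|f\|_{L^p(\omega;X)}$.

The inequality $\beta_{p,X}\leq U_{p,X}$ follows from the classical gliding hump argument. Let $P_N$ be the orthogonal projection onto $\cS_N$, acting on $X$-valued functions, and let $(\varrho_l)$ be the Rademacher functions. A Paley--Walsh difference sequence of length $m$ can be realized on $[0,1]$ as
\[
d_j=\varrho_{l_j}\,\varphi_j(\varrho_{l_1},\dots,\varrho_{l_{j-1}}),\qquad1\leq j\leq m,
\]
with $X$-valued functions $\varphi_j$. Its joint distribution does not depend on the choice of $l_1<\dots<l_m$.

Fix $\delta>0$, put $N_0:=1$, and choose $l_1,N_1,l_2,N_2,\dots$ in turn. Since $\varrho_l\to0$ weakly in $L^2$, we can take $l_j$ so large that $\|P_{N_{j-1}}d_j\|_p<\delta$. The function $d_j$ takes finitely many values, and $(f_n)$ is a basis of scalar $L^p$ by Shadrin's theorem \cite{Sha01} and the density of the knots. So we can then take $N_j>N_{j-1}$ with $\|d_j-P_{N_j}d_j\|_p<\delta$. The functions $(P_{N_j}-P_{N_{j-1}})d_j$ involve disjoint blocks of the spline system and lie within $2\delta$ of $d_j$. For all signs, it follows that
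\[
\Big\|\sum_{j=1}^m\pm d_j\Big\|_p\leq U_{p,X}\Big(\Big\|\sum_{j=1}^md_j\Big\|_p+2m\delta\Big)+2m\delta.
\]
Letting $\delta\to0$ gives $\beta_{p,X}\leq U_{p,X}$.

Finally, the finite sums $\sum x_nf_n$ with $x_n\in X$ are dense in $L^p(X)$. By this and the uniform boundedness principle, all expansions converge unconditionally in $L^p(X)$ if and only if $U_{p,X}<\infty$.
\end{proof}

\begin{rem}
Applying (ii) to finite sums gives
\[
\sup_{s>0}\,s\,\Big|\Big\{\sup_N\Big|\sum_{n\leq N}\varepsilon_na_nf_n\Big|>s\Big\}\Big|\lesssim\sup_N\Big\|\sum_{n\leq N}a_nf_n\Big\|_1
\]
for all scalars $a_n$. This is the univariate inequality of \cite{Pas22} with the regularity hypothesis removed. By density, (ii) also shows that $\sum_n\varepsilon_n\langle f,f_n\rangle f_n$ converges almost everywhere for every $f\in L^1(X)$ when $X$ is a UMD space. Averaging (ii) over signs and using the Paley--Zygmund inequality, we see that the scalar square function $(\sum_n|\langle f,f_n\rangle f_n|^2)^{1/2}$ is of weak type $(1,1)$.
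\end{rem}

\begin{rem}\label{rem:sharp}
Fix $k$, the knots and $p$. Suppose that the scalar operators $T_N^\varepsilon$ have norm $O([\omega]_{A_p}^{a})$ on $L^p(\omega)$, uniformly in $N$, $\varepsilon$ and $\omega$. The extrapolation argument of Luque, P\'erez and Rela \cite{LPR15} then gives $U_{s,\mathbb R}=O(s^a)$ as $s\to\infty$ and $U_{s,\mathbb R}=O((s-1)^{-a(p-1)})$ as $s\to1$. The lower bound in (i) forces $a\geq\max(1,1/(p-1))$, so the exponent in (iii) cannot be decreased.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Boc75} S.~V. Bo\v ckarev, \emph{Some inequalities for Franklin series}, Anal. Math. \textbf{1} (1975), 249--257.
\bibitem{Boe80} W.~B\"ohm, \emph{Inserting new knots into B-spline curves}, Computer-Aided Design \textbf{12} (1980), 199--201.
\bibitem{Bur84} D.~L. Burkholder, \emph{Boundary value problems and sharp inequalities for martingale transforms}, Ann. Probab. \textbf{12} (1984), 647--702.
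\bibitem{Cie79} Z.~Ciesielski, \emph{Equivalence, unconditionality and convergence a.e. of the spline bases in $L_p$ spaces}, Banach Center Publ. \textbf{4} (1979), 55--68.
\bibitem{CS89} K.~L. Clarkson and P.~W. Shor, \emph{Applications of random sampling in computational geometry, II}, Discrete Comput. Geom. \textbf{4} (1989), 387--421.
\bibitem{DL93} R.~A. DeVore and G.~G. Lorentz, \emph{Constructive Approximation}, Springer, 1993.
\bibitem{DV03} O.~Dragi\v cevi\'c and A.~Volberg, \emph{Sharp estimate of the Ahlfors--Beurling operator via averaging martingale transforms}, Michigan Math. J. \textbf{51} (2003), 415--435.
\bibitem{Fig88} T.~Figiel, \emph{On equivalence of some bases to the Haar system in spaces of vector-valued functions}, Bull. Polish Acad. Sci. Math. \textbf{36} (1988), 119--131.
\bibitem{GMS10} S.~Geiss, S.~Montgomery-Smith and E.~Saksman, \emph{On singular integral and martingale transforms}, Trans. Amer. Math. Soc. \textbf{362} (2010), 553--575.
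\bibitem{GK04} G.~G. Gevorkyan and A.~Kamont, \emph{Unconditionality of general Franklin systems in $L^p[0,1]$, $1<p<\infty$}, Studia Math. \textbf{164} (2004), 161--204.
\bibitem{GKKP15} G.~Gevorkyan, A.~Kamont, K.~Keryan and M.~Passenbrunner, \emph{Unconditionality of orthogonal spline systems in $H^1$}, Studia Math. \textbf{226} (2015), 123--154.
\bibitem{GKP23} J.~Gulgowski, A.~Kamont and M.~Passenbrunner, \emph{Properties of local orthonormal systems, Part I: Unconditionality in $L^p$, $1<p<\infty$}, arXiv:2303.16470.
\bibitem{HNVW16} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach Spaces, Volume I}, Springer, 2016.
\bibitem{KM06} A.~Kamont and P.~F.~X. M\"uller, \emph{A martingale approach to general Franklin systems}, Studia Math. \textbf{177} (2006), 251--275.
\bibitem{Lac17} M.~T. Lacey, \emph{An elementary proof of the $A_2$ bound}, Israel J. Math. \textbf{217} (2017), 181--195.
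\bibitem{LP18} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.
\bibitem{LMP14} L.~D. L\'opez-S\'anchez, J.~M. Martell and J.~Parcet, \emph{Dyadic harmonic analysis beyond doubling measures}, Adv. Math. \textbf{267} (2014), 44--93.
\bibitem{LN26} E.~Lorist and J.~van Neerven, \emph{The bounds $\hbar_{p,X}\lesssim(\beta_{p,X})^2$ and $\beta_{p,X}\lesssim(\hbar_{p,X})^2$ are sharp}, arXiv:2609.10444.
\bibitem{LPR15} T.~Luque, C.~P\'erez and E.~Rela, \emph{Optimal exponents in weighted estimates without examples}, Math. Res. Lett. \textbf{22} (2015), 183--201.
\bibitem{Moe12} K.~Moen, \emph{Sharp weighted bounds without testing or extrapolation}, Arch. Math. (Basel) \textbf{99} (2012), 457--466.
\bibitem{Pas14} M.~Passenbrunner, \emph{Unconditionality of orthogonal spline systems in $L^p$}, Studia Math. \textbf{222} (2014), 51--86; arXiv:1308.5055.
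\bibitem{Pas22} M.~Passenbrunner, \emph{Multivariate orthogonal spline systems}, arXiv:2204.01250.
\bibitem{PS14} M.~Passenbrunner and A.~Shadrin, \emph{On almost everywhere convergence of orthogonal spline projections with arbitrary knots}, J. Approx. Theory \textbf{180} (2014), 77--89.
\bibitem{Pet00} S.~Petermichl, \emph{Dyadic shifts and a logarithmic estimate for Hankel operators with matrix symbol}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000), 455--460.
\bibitem{PS14b} S.~Pott and A.~Stoica, \emph{Linear bounds for Calder\'on--Zygmund operators with even kernel on UMD spaces}, J. Funct. Anal. \textbf{266} (2014), 3303--3319.
\bibitem{Sha01} A.~Yu. Shadrin, \emph{The $L_\infty$-norm of the $L_2$-spline projector is bounded independently of the knot sequence: a proof of de Boor's conjecture}, Acta Math. \textbf{187} (2001), 59--137.
\end{thebibliography}
\end{document}
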